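\documentclass[11pt,leqno]{amsart}

\usepackage{hyperref}
\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Rstab}{Rstab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[Maximal subgroups of subgroups of spinal groups]{Maximal subgroups of arbitrary subgroups of generalised multi-edge spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tree automorphisms, branch groups, multi-EGS groups, maximal subgroups, Bass--Serre theory}
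\subjclass[2020]{Primary 20E08; Secondary 20E28, 20B15}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $G$ be a generalised multi-edge spinal group acting on the $p$-adic rooted tree. Klopsch and Thillaisundaram showed that, if $G$ is torsion, then all its maximal subgroups have finite index. We remove the torsion hypothesis and extend the conclusion to every subgroup of $G$, finitely generated or not. We also show that all chief factors of these subgroups are finite. The main tool is a description, via Bass--Serre theory, of the projections of finitely generated subgroups to deep vertices. Finally, changing one sign in the defining recursion produces, for every odd $p$, a just infinite branch group that does have maximal subgroups of infinite index.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an odd prime $p$, and let $T$ be the $p$-adic rooted tree, whose vertices are the words over $X=\Z/p\Z$. Pervova~\cite{Per} proved that the torsion GGS-groups acting on $T$ have no maximal subgroups of infinite index. In other words, they cannot act primitively on an infinite set. Since then it has been a standing problem to decide which groups of tree automorphisms share this property.

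We settle the problem for the class $\mathscr{C}$ of \emph{generalised multi-edge spinal groups}, also called multi-EGS groups, and for all their subgroups. The class was introduced by Klopsch and Thillaisundaram~\cite{KT} and can be described as follows. Let $a$ be the rooted automorphism that adds $1$ to the first letter of a word, and put $A=\langle a\rangle$. Given $j\in X$ and a \emph{defining vector} $(e_1,\ldots,e_{p-1})\in X^{p-1}$, there is a unique automorphism $b$ that fixes the first level and has the sections
\begin{equation}\label{equ:directed}
 b|_j=b,\qquad b|_{j+i}=a^{e_i}\quad\text{for } 1\le i\le p-1 .
\end{equation}
For fixed $j$ these automorphisms form an elementary abelian group $B_j$. The class $\mathscr{C}$ consists of the conjugates in $\Aut(T)$ of the groups in \emph{standard form}
\begin{equation}\label{equ:standard}
 G=\langle A,C_0,\ldots,C_{p-1}\rangle,\qquad\text{with $C_j\le B_j$ not all trivial.}
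\end{equation}
The defining vectors of $G$ are those of the elements of the groups $C_j$.

\begin{example}
If just one $C_j$ is non-trivial, then $G$ is a \emph{multi-edge spinal group}. If this $C_j$ is cyclic, then $G$ is a \emph{GGS-group}. The torsion multi-edge spinal groups were shown to have no maximal subgroups of infinite index by Alexoudas, Klopsch and Thillaisundaram~\cite{AKT}, who speculated that the same is true of all just infinite ones.
\end{example}

The main theorem of~\cite{KT} states that torsion groups in $\mathscr{C}$, and groups commensurable with them, have no maximal subgroups of infinite index. Its other parts, on branch structure and congruence subgroups, have since been developed into classifications; see~\cite{TU} and the correction recorded in~\cite{KT2}. The part on maximal subgroups has been extended only in special cases. Francoeur and Thillaisundaram~\cite{FT} dealt with the non-torsion GGS-groups. Francoeur and Leemann~\cite{FL} dealt with the finitely generated subgroups of torsion GGS-groups. They used the subgroup induction property, which, as they show, forces a finitely generated branch group to be torsion. Garciarena and Petschick~\cite{GP} treated further torsion spinal groups, on trees of other degrees.

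Our main result needs no hypothesis on torsion, branching or finite generation.

\begin{theorem}\label{thm:main}
Let $G\in\mathscr{C}$, and let $H$ be any subgroup of $G$.
\begin{enumerate}
\item[(1)] Every maximal subgroup of $H$ has finite index. The same is true of every group commensurable with $H$.
\item[(2)] Every chief factor of $H$ is finite and elementary abelian, and $H$ acts on it as a $p$-group.
\item[(3)] If $H$ is torsion, or if $H=G$ and some defining vector of $G$ is non-constant, then every maximal subgroup of $H$ is normal of index $p$.
\end{enumerate}
\end{theorem}

In particular, the speculation in~\cite{AKT} is correct, and no finitely generated subgroup of $G$ has a proper subgroup that is dense in the profinite topology. The proviso in~(3) is needed, because the GGS-group with constant defining vector has non-normal maximal subgroups~\cite{FT}.

As in Pervova's work, we project a dense subgroup to deep vertices and show that it becomes the whole group. The earlier proofs do this by shortening individual elements. We follow instead a whole finitely generated subgroup, represented by a finite graph in the manner of Serre and Stallings~\cite{Serre,Sta}. Under projection the number of edges cannot grow and, once this number is constant, the cycle space cannot shrink. When both have stabilised, very few graphs remain possible; see Theorem~\ref{thm:structure}.

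Finitely generated branch groups with maximal subgroups of infinite index were first found by Bondarenko~\cite{Bon}. Francoeur and Garrido~\cite{FG} exhibited such groups on the binary tree. One exceptional case in our analysis leads to examples that are very close to $\mathscr{C}$.

\begin{proposition}\label{pro:sign}
Let $B^-$ be the group of automorphisms obtained from \eqref{equ:directed}, for $j=0$, on replacing the condition $b|_0=b$ by $b|_0=b^{-1}$. Then $\langle A,B^-\rangle$ is a just infinite branch group, all its finite quotients are $p$-groups, and it has a maximal subgroup of infinite index.
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

\subsection{Subgroups of $\Aut(T)$}
Automorphisms act on the right, and $g^h=h^{-1}gh$. The \emph{section} $g|_v$ is defined by $(vw)^g=v^gw^{g|_v}$, so that $(gh)|_v=g|_v\,h|_{v^g}$. We write $v*g$ for the automorphism that acts as $g$ on the subtree at $v$ and fixes all other vertices. Let $S$ be the pro-$p$ group of automorphisms all of whose sections act on $X$ by translations. Define $\eps\colon S\to X$ by $x^g=x+\eps(g)$.

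For $H\le S$ we denote vertex and level stabilisers by $\Stab_H(v)$ and $\Stab_H(n)$, and $\Rstab_H(v)$ consists of the elements of $H$ of the form $v*g$. The \emph{projection} of $H$ to $v$ is
\[
 H_v=\{h|_v\mid h\in\Stab_H(v)\}.
\]
We have $(H_v)_w=H_{vw}$, and we abbreviate $H[n]=H_{0^n}$. A statement holds for \emph{deep} vertices if it holds for all but finitely many. The group $H$ is \emph{spherically transitive} if it is transitive on every level. This happens precisely when no projection along a given ray lies in $\ker\eps$, and then the projections on one level are conjugate. Such a group is \emph{weakly branch} if every $\Rstab_H(v)$ is non-trivial, and \emph{branch} if on each level these subgroups generate a subgroup of finite index. We use two known results.

\begin{lemma}[{\cite{Gri}; see \cite[Section~2]{Fra}}]\label{lem:rist}
Let $H$ be weakly branch and $1\ne N\trianglelefteq H$. Then $1\ne\Rstab_H(v)'\le N$ for all deep $v$.
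\end{lemma}

\begin{theorem}[{Francoeur \cite[Theorem~3.2]{Fra}}]\label{thm:Fra}
Let $H$ be weakly branch, and let $M\le H$ satisfy $MN=H$ whenever $1\ne N\trianglelefteq H$. If $M_v=H_v$ for some vertex $v$, then $M=H$.
\end{theorem}

A subgroup $D$ of a group $H$ is \emph{$p$-dense} if $DN=H$ for every normal subgroup $N$ of finite $p$-power index, or equivalently if $DH'H^p=H$. Then $D\cap N$ is $p$-dense in each such $N$. For $H\le S$ it follows that $D$ and $H$ have the same orbits on $T$, and that $D_v$ is $p$-dense in $H_v$.

\subsection{The class $\mathscr{C}$ and a free product}
Every group in standard form lies in $\GG=\langle A,B_0,\ldots,B_{p-1}\rangle\le S$. Consider the natural epimorphism
\[
 \pi\colon F=A*B_0*\cdots*B_{p-1}\to\GG .
\]
The formulae \eqref{equ:directed} and $a|_x=1$ define a homomorphism $F\to F\wr A$. Thus elements of $F$ act on $T$ and have sections \emph{in $F$}, compatibly with $\pi$. We extend the notation $\eps$, $H_v$, $H[n]$ and the above remarks on transitivity and $p$-density to subgroups of $F$. Note that $\pi(H_v)=\pi(H)_v$.

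For $G$ as in \eqref{equ:standard} put $\widehat G=A*C_0*\cdots*C_{p-1}\le F$. Then $\widehat G_v=\widehat G$ for all $v$. Let $\lambda\colon F\to X$ be the homomorphism that maps $a$ to $0$ and each $b\in B_j$ to the sum of the entries of its defining vector. Checking on generators, we find
\begin{equation}\label{equ:lambda}
 \sum\nolimits_{x\in X}\eps(g|_x)=\lambda(g)=\sum\nolimits_{x\in X}\lambda(g|_x)\qquad\text{for } g\in F.
\end{equation}

\begin{proposition}[{\cite[Proposition~3.2, Lemmata~3.3 and~3.7]{TU}}]\label{pro:TU}
Let $G$ be in standard form, with at least one non-constant defining vector. Then, for $k=2$ or for $k=3$, the group $R=\gamma_k(G)$ satisfies $0*R\le R$ and $R_0=G$.
\end{proposition}

\section{Finitely generated subgroups}\label{sec:fg}

\subsection{A length function for subgroups}
Let $\TT$ be the Bass--Serre tree of $F$; see~\cite{Serre}. It has \emph{white} vertices $gA$ and \emph{black} vertices $gB_j$, the latter said to be of \emph{type} $j$. For $g\in F$ and $j\in X$ an edge $(g,j)$ leads from $gA$ to $gB_j$. The group $F$ acts from the left, freely on edges.

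An infinite finitely generated subgroup $H\le F$ has a unique minimal invariant subtree $\TT(H)$. This tree has no leaves, and it contains every vertex fixed by a non-trivial element of $H$. The quotient graph $\Gamma(H)=H\backslash\TT(H)$ is finite, and we let $\ell(H)\geq 1$ be its number of edges. For finite $H$ we put $\ell(H)=0$.

The \emph{height} of the edge $(g,j)$, and of the black vertex $gB_j$, is $j-\eps(g)\in X$. An element $h\in F$ shifts all heights by $-\eps(h)$. A \emph{turn} is a pair of distinct edges at a white vertex, and it is \emph{flat} if they have the same height.

For $x\in X$ define $\Phi_x\colon\TT\to\TT$ as follows. The vertex $gA$ goes to $g|_xA$. If $(g,j)$ has height $x$, it goes to $(g|_x,j)$, and $gB_j$ goes to $g|_xB_j$. Otherwise $(g,j)$ and $gB_j$ are collapsed to $g|_xA$. This is well defined: we have $(ga)|_x=g|_x$, and for $b\in B_j$ the section $(gb)|_x$ equals $g|_xb$ if $x^g=j$ and lies in $g|_xA$ if not. Moreover $\Phi_x(hy)=h|_x\Phi_x(y)$ for $h\in\ker\eps$ and $y\in\TT$. We record two properties.
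\begin{enumerate}
\item[(P1)] If a connected subgraph has constant height $x$, then $\eps(g)$ is the same for all edges $(g,j)$ in its image under $\Phi_x$.
\item[(P2)] A flat turn of height $x$ is mapped by $\Phi_x$ to a non-flat turn.
\end{enumerate}
Indeed, a flat turn has the form $(g,j)$, $(ga^{j'-j},j')$ with $j\ne j'$, and its image is $(g|_x,j)$, $(g|_x,j')$. Edges $(g,j)$, $(gb,j)$ of height $x$ at a black vertex go to $(g|_x,j)$, $(g|_xb,j)$.

\begin{lemma}\label{lem:length}
Let $H\le F$ be infinite and finitely generated, and let $x,y\in X$. Then $\ell(H_x)\le\ell(H)$. If $H\le\ker\eps$, then $\ell(H_{xy})<\ell(H)$.
\end{lemma}

\begin{proof}
The subtree $\Phi_x(\TT(H))$ is $H_x$-invariant. Two edges of height $x$ in the same $H$-orbit lie in the same orbit of $H\cap\ker\eps$. Hence the number of $H_x$-orbits of edges in $\Phi_x(\TT(H))$ is at most the number of $H$-orbits in $\TT(H)$ that contain an edge of height $x$. This gives the first claim.

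Suppose that $H\le\ker\eps$ and $\ell(H_x)=\ell(H)$. Then $\TT(H)$ has constant height $x$, and its image is $\TT(H_x)$. By (P1) we have $H_x\le\ker\eps$. By (P2) the tree $\TT(H_x)$ does not have constant height. Therefore $\ell(H_{xy})<\ell(H_x)$.
\end{proof}

Now suppose that $H\not\le\ker\eps$ and $\ell(H_0)=\ell(H)>0$. Write
\[
 \Gamma=\Gamma(H),\qquad \Gamma_1=\Gamma(H_0),\qquad \widetilde\Gamma=(H\cap\ker\eps)\backslash\TT(H).
\]
The connected graph $\widetilde\Gamma$ has one edge $(e,x)$ for each edge $e$ of $\Gamma$ and each height $x$. A group of order $p$ acts on it by shifting heights, with quotient $\Gamma$. Call a white vertex of $\Gamma$ \emph{marked} if it comes from a vertex with non-trivial stabiliser in $H$. A marked vertex has a single preimage in $\widetilde\Gamma$, and elsewhere $\widetilde\Gamma\to\Gamma$ is a $p$-sheeted covering. Flatness is well defined for turns at unmarked vertices of $\Gamma$.

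Call the edges of height $0$ \emph{active}. By the proof of Lemma~\ref{lem:length}, the map $\Phi_0$ induces a surjection $\widetilde\Gamma\to\Gamma_1$ that collapses the inactive edges and is bijective on the active ones. We use it to identify the edge sets of $\Gamma$ and $\Gamma_1$.

Let $Z$ denote the rational cycle space of a graph. If $z\in Z(\Gamma)$, then $\sum_x(z,x)$ is a cycle in $\widetilde\Gamma$, because its boundary is shift-invariant and projects to zero. Its image in $\Gamma_1$ is $z$. Hence
\begin{equation}\label{equ:transfer}
 Z(\Gamma)\subseteq Z(\Gamma_1).
\end{equation}
In particular $\Gamma_1$ has at most as many vertices as $\Gamma$.

We call a finitely generated subgroup $H\le F$ \emph{stable} if it is spherically transitive and the graphs $\Gamma(H_v)$ all have the same number of edges and the same number of vertices. Conjugates and projections of stable groups are stable.

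\begin{proposition}\label{pro:stable}
If $H\le F$ is finitely generated, then $H_v$ is finite or stable for all deep $v$.
\end{proposition}

\begin{proof}
Along any ray of $T$ the number $\ell(H_v)$ is eventually constant. If its limit is positive, then $H_v$ is eventually spherically transitive, by Lemma~\ref{lem:length}, and eventually stable, by \eqref{equ:transfer}. Thus every ray meets the set of vertices with finite or stable projection. This set is closed under passing to descendants, so K\"onig's lemma applies.
\end{proof}

\subsection{Circuits}
For the rest of this section, up to Theorem~\ref{thm:structure}, let $H$ be stable and put $\Gamma_n=\Gamma(H[n])$. Equality holds in \eqref{equ:transfer}. Mapping cycles from $\widetilde\Gamma$ to $\Gamma_1$, after a shift of heights, we obtain the key property:
\begin{equation}\label{equ:key}
 \text{if } \sum\nolimits_x(z_x,x)\in Z(\widetilde\Gamma),\text{ then } z_x\in Z(\Gamma)\text{ for every } x\in X.
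\end{equation}
A \emph{circuit} is an embedded circle. The edge sets of circuits are the minimal supports of non-zero cycles, so they are the same in all $\Gamma_n$.

\begin{lemma}\label{lem:circuits}
\begin{enumerate}
\item[(1)] No circuit of $\Gamma$ lifts to a closed path in $\widetilde\Gamma$.
\item[(2)] Any two subgraphs of $\Gamma$, each a circuit or a marked vertex, intersect.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{equ:key}, a closed lift of a circuit has constant height, say~$0$. Lift it further to a path in $\TT(H)$ from a black vertex $y$ to $hy$, where $h\in H\cap\ker\eps$. The image under $\Phi_0$ is a path from $\Phi_0(y)$ to $h|_0\Phi_0(y)$, and $\eps(h|_0)=0$ by (P1). Thus the corresponding circuit of $\Gamma_1$ has a closed lift as well. By (P2) this lift does not have constant height, contrary to \eqref{equ:key} for $H_0$.

(2) A circuit through a marked vertex would have a closed lift. So by~(1) circuits avoid marked vertices, and their preimages in $\widetilde\Gamma$ are connected. Suppose that two subgraphs as in the statement are disjoint, and let $P$ be a shortest path between them. Take two distinct lifts of $P$ and close them up within the connected preimages of the two subgraphs. By \eqref{equ:key}, the union of $P$ and the two subgraphs supports a cycle that involves an edge of $P$. This is absurd, since that edge separates the union.
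\end{proof}

Put $r=\dim Z(\Gamma)$. If $r=0$, then $\Gamma$ is a tree. It has a marked vertex, as $\widetilde\Gamma$ is connected, and only one, by the lemma.

If $r\ge1$, then no $\Gamma_n$ has a marked vertex. Moreover $H$ contains no conjugate of a non-trivial element of any $B_j$, since such a conjugate has a section conjugate to a generator of $A$. Hence $H$ acts freely on $\TT(H)$, and $H$ and all its projections are free of rank $r$.

\subsection{Stable free groups}

\begin{lemma}\label{lem:free}
Suppose that $r\ge1$.
\begin{enumerate}
\item[(1)] We have $H_0\le\ker(\eps-\lambda)$.
\item[(2)] If $r\ge2$, then $\Gamma$ has only one white vertex. Consequently a conjugate of $H$ has a free basis $g_1,\ldots,g_r$ with $g_i\in AB_{j_i}A$ and $\eps(g_i)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $g\in H$ represent a circuit $Q$ of $\Gamma$, so that $\eps(g)\ne0$. The preimage $\widetilde Q$ is a circuit represented by $g^p$. Hence the circuit of $\Gamma_1$ with the same edges as $Q$ is represented by a conjugate of $g^p|_0$. This element is a product of all the $g|_x$, so it lies in $\ker(\eps-\lambda)$ by \eqref{equ:lambda}. Finally, the circuits generate $H_1(\Gamma_1,\Z)=H_0/(H_0)'$.

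(2) Let $Q$ be a circuit. Every other circuit meets $Q$, and so contains an \emph{ear}: a non-trivial path $P$ whose end points $y,y'$, possibly equal, lie on $Q$, and which is otherwise disjoint from $Q$.

\smallskip
\noindent\underline{Claim}: $Q$ has exactly one non-flat turn, located at $y$ or at $y'$.

A lift of $P$ can be closed up within $\widetilde Q$, so it has constant height by \eqref{equ:key}. Parametrise $\widetilde Q\to Q$ as $\mathbb{R}/p\Z\to\mathbb{R}/\Z$ in such a way that the lifts $P_i$ of $P$ join $i$ to $i+\delta$, for $i\in X$, and $P_0$ is the active one. Here $0\le\delta<p$. In fact $1\le\delta\le p-1$, as otherwise $Q\cup P$ would contain a circuit with a closed lift.

For an edge $e$ of $\widetilde Q$ let $I(e)$ be the set of $i\in X$ such that $e$ lies in the arc $[i,i+\delta]$. This is a proper non-empty interval in the cyclically ordered set $X$. For $i\ne0$, apply \eqref{equ:key} to $[i,i+\delta]\cup P_i$. It shows that $[i,i+\delta]$ contains all the active edges of $\widetilde Q$ or none. Thus $I(e)\smallsetminus\{0\}$ is the same for all active $e$.

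It follows that these intervals $I(e)$ have a common right end or a common left end. Accordingly, the active edges of $\widetilde Q$ all lie in one arc $[i,i+1]$, or all in one arc $[i+\delta-1,i+\delta]$. They fill this arc, since there is one over each edge of $Q$. So $Q$, read from $y$ or from $y'$, has constant height. The remaining turn exists and is not flat, by Lemma~\ref{lem:circuits}(1). This proves the claim.

\smallskip
The claim also applies in $\Gamma_1$, where the flat turns of $Q$ become non-flat by (P2). Hence $Q$ has at most two white vertices. Suppose that it has two. Then it is represented by a conjugate of $g=ba^{j'-j}b'a^k$, where $1\ne b\in B_j$, $1\ne b'\in B_{j'}$ and $j\ne j'$. We have $g|_j=bb'$, and the other first-level sections of $g$ lie in $A$. Hence
\[
 g^p|_j=bb'a^{\mu},\qquad\text{where }\mu=\lambda(b)+\lambda(b').
\]
This element represents $Q$ in $\Gamma_1$, up to conjugacy. The turn between $b$ and $b'$ is not flat, so the other one is, which means $\mu=j-j'$. Repeating the argument with $b'a^{j-j'}b$ in place of $g$ gives $\mu=j'-j$. As $p$ is odd, this is a contradiction.

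So $Q$ has only one white vertex, and by the claim every other circuit passes through it. As $\Gamma$ has no leaves, it is the union of its circuits, and it has only one white vertex. After conjugation this vertex is the image of $A\in\TT(H)$. A spanning tree of $\Gamma$ now gives a basis consisting of circuits of length two.
\end{proof}

\subsection{Stable groups with torsion}
For distinct $t,j\in X$ let $c_{t,j}\in B_t$ be the element with section $a$ at $j$ and trivial sections at all letters other than $t$ and $j$.

\begin{lemma}\label{lem:tree}
Suppose that $r=0$. Then some projection of $H$ is conjugate in $F$ to a group of one of the following forms.
\begin{enumerate}
\item[(T1)] $\widehat G$, for some $G$ in standard form.
\item[(T2)] $\langle a,c_{t,j}^{\,w}\rangle$, where $t\ne j$ and $w\in F$.
\item[(T3)] $\langle a,c_{t,j}^{\,b}\mid t\in I\rangle$, where $\varnothing\ne I\subseteq X\smallsetminus\{j\}$ and $1\ne b\in B_j$ satisfies $b|_t=1$ for all $t\in I$.
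\end{enumerate}
\end{lemma}

\begin{proof}
Let $o_n$ be the marked vertex of $\Gamma_n$. Choose a subtree of $\TT(H)$ that maps isomorphically onto $\Gamma$. The stabilisers of its vertices generate $H$, and it gives a height function $\eta$ on the edges and black vertices of $\Gamma$. A black vertex $\beta$ of type $j_\beta$, lifted to $gB_{j_\beta}$, has stabiliser $gC_\beta g^{-1}$ with $C_\beta\le B_{j_\beta}$. Call $\beta$ \emph{heavy} if $C_\beta\ne1$. Every leaf other than $o_0$ is heavy.

The tree $\widetilde\Gamma$ consists of $p$ copies of $\Gamma$ glued at $o_0$. Collapsing its inactive edges gives a tree that maps onto the tree $\Gamma_1$, bijectively on edges and hence isomorphically. Thus
\[
 \Gamma_1=\bigvee\nolimits_{s\in X}\Gamma^s,
\]
where $\Gamma^s$ arises from $\Gamma$ by collapsing all edges with $\eta\ne s$, and the $\Gamma^s$ are glued at the image $*$ of $o_0$. Black vertices persist, with the same type and valency. The groups $C_\beta$ can only grow, so after passing to a projection we may assume that they are independent of $n$. Taking sections of $gcg^{-1}$, we see:
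\begin{equation}\label{equ:heavy}
 \parbox{0.8\textwidth}{if $c\in C_\beta$ and $c|_{j_\beta+i}\ne1$ with $i\ne0$, then the image of $\beta$ in $\Gamma^{\eta(\beta)+i}$ is $o_1$.}
\end{equation}
If $\Gamma$ has only one white vertex, we obtain (T1). Assume from now on that it has more. We call the step from $\Gamma$ to $\Gamma_1$ \emph{shifting} if $o_1\ne*$, and likewise for later steps.

\smallskip
\noindent\underline{Step 1}: Of any two consecutive steps, at least one is shifting.

Let $y$ be a white vertex farthest from $o_0$, and let $f$ be the edge at $y$ that points towards $o_0$. The other edges at $y$ lead to leaves. Let $y_1$ be the white end of $f$ in $\Gamma_1$, so that $y_1\ne*$. The other edges at $y_1$ are those that formed a flat turn with $f$ at $y$. Suppose that $y_1\ne o_1$. These edges now form non-flat turns with $f$, by (P2). So the white end of $f$ in $\Gamma_2$ is a leaf. It is therefore $o_2$, and it is not the gluing point. Hence one of the two steps is shifting, and after that step $f$ ends at the marked vertex.

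\smallskip
\noindent\underline{Step 2}: The two kinds of step.

The edges that separate the marked vertex from all heavy vertices form a path, which we call the \emph{stem}. The remaining edges lie in the subtree spanned by the heavy vertices.

Consider a shifting step, with $o_1\in\Gamma^s$. By \eqref{equ:heavy}, for every heavy $\beta$ there is an $i_\beta\ne0$ such that
\begin{equation}\label{equ:shift}
 C_\beta=\langle c_\beta\rangle,\qquad c_\beta=c_{j_\beta,\,j_\beta+i_\beta},\qquad \eta(\beta)=s-i_\beta .
\end{equation}
So $\Gamma^s$ has no heavy vertices, and is a path from $*$ to $o_1$. Since every heavy vertex of $\Gamma$ maps to $o_1$ in $\Gamma^s$, all edges of height $s$ lie in the stem of $\Gamma$. In particular, both $o_0$ and $o_1$ are leaves. By Step~1, every $o_n$ is a leaf.

At a non-shifting step the vertex $*$ is thus a leaf, so only one $\Gamma^s$ has edges. In other words, $\eta$ is constant, and $\Gamma_1$ is a copy of $\Gamma$ with the same marked vertex.

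If there is only one heavy vertex, we obtain (T2). Assume that there are at least two.

\smallskip
\noindent\underline{Step 3}: The shape of $\Gamma_n$ for large $n$.

Suppose that all $i_\beta$ have the same value $i$. Each $\Gamma^t$ with edges contains a heavy leaf or $o_1$. So at a shifting step all heights are $s$ or $s-i$. Hence, at every step, the subtree spanned by the heavy vertices has constant height and is carried to its counterpart. It contains a turn, and this contradicts (P2).

So the $i_\beta$ are not all equal. At a shifting step $*$ then separates two heavy vertices, so the new stem is $\Gamma^s$, and its edges belong to the old stem. At a non-shifting step the stem is unchanged. Hence the stem is eventually constant, and from then on it has constant height at every step. By (P2) it contains no turn. Its ends are white, so it consists of two edges at a black vertex, of type $j$ say. The edge $f$ of Step~1 lies in the stem. Hence all remaining edges join the far end of the stem to heavy leaves.

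\smallskip
\noindent\underline{Step 4}: Conclusion.

By Step~3, for large $n$ the group $H[n]$ is conjugate to
\[
 H(b,\mathbf{k})=\langle a,\ c_\beta^{\,a^{k_\beta}b}\mid \beta\text{ heavy}\rangle,\qquad 1\ne b\in B_j,\quad k_\beta\in X.
\]
Here $\Gamma_n$ is the isomorphic image of the subtree with edges $(1,j)$, $(b^{-1},j)$ and $(b^{-1}a^{-k_\beta},j_\beta)$. The stem has height $j$, and $\beta$ has height $j_\beta+k_\beta$. The first-level projections of $H(b,\mathbf{k})$ are generated by the sections of the given generators. By Step~2 there are two cases.
\begin{itemize}
\item At a non-shifting step, $k_\beta=j-j_\beta$ for all $\beta$. The projection is $H(b,\mathbf{0})$.
\item At a shifting step, $k_\beta=j-j_\beta-i_\beta$ for all $\beta$. The projection is $H(b^{-1},\mathbf{k}')^b$, where $a^{k'_\beta}=b|_{j-i_\beta}$.
\end{itemize}
Since $\ell$ is constant, the subtree given by the new parameters again maps isomorphically onto $\Gamma_{n+1}$. So we may iterate.

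Fix $\beta$. The values of $k_\beta$ just after successive shifting steps alternate between some $\kappa$ and $-\kappa$. Both values belong to $\{j-j_\beta,\,j-j_\beta-i_\beta\}$. If only shifting steps occur, then $\kappa=-\kappa=j-j_\beta-i_\beta$. If a non-shifting step occurs, it is followed by a shifting step with $k_\beta=0$. Then $j-j_\beta=i_\beta$, and $\{\kappa,-\kappa\}\subseteq\{i_\beta,0\}$. As $p$ is odd, in both cases $\kappa=0$ and $j_\beta+i_\beta=j$. This gives (T3).
\end{proof}

We call a subgroup of $\GG$ \emph{basic} if it is conjugate in $S$ to a group in standard form, or if it is the image under $\pi$ of a stable free group of rank at least $2$. Basic groups are finitely generated and spherically transitive, and their projections are basic.

\begin{theorem}\label{thm:structure}
Let $L\le\GG$ be finitely generated. For all deep $v$ the projection $L_v$ is finite, or cyclic and spherically transitive, or basic.
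\end{theorem}

\begin{proof}
Lift $L$ to a finitely generated subgroup of $F$. By Proposition~\ref{pro:stable} and Lemma~\ref{lem:tree}, it remains to show that the images of the groups (T2) and (T3) are conjugate in $S$ to groups in standard form.

In both cases the group has the form $\langle a,d_{t,0}\mid t\in I\rangle$, where for $n\geq 0$ there are $d_{t,n}\in\ker\eps$ and $f_n\in F$ with
\[
 d_{t,n}|_t=d_{t,n+1}^{\,f_n},\qquad d_{t,n}|_j=a^{f_n},\qquad d_{t,n}|_x=1\ \text{ for } x\ne t,j.
\]
For (T3) take $f_n=b^{(-1)^n}$ and $d_{t,n}=c_{t,j}^{\,f_n}$. For (T2) take $d_{t,n}=c_{t,j}^{\,w_n}$, where $w_0\in wA$ has $\eps(w_0)=0$, and $f_n\in A\,w_n|_j$ is chosen so that $w_{n+1}=w_n|_t\,f_n^{-1}$ has $\eps(w_{n+1})=0$.

Now pass to images in $\GG$, and define $u_n\in\Stab_S(1)$ by $u_n|_x=f_n^{-1}u_{n+1}$ for all $x\in X$. Each $u_n$ commutes with $a$. Hence $d_{t,n}^{\,u_n}$ has section $d_{t,n+1}^{\,u_{n+1}}$ at $t$, section $a$ at $j$, and no other non-trivial first-level sections. It follows that $d_{t,0}^{\,u_0}=c_{t,j}$.
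\end{proof}

\section{Properties of basic groups}\label{sec:basic}

\subsection{Dense subgroups}

\begin{proposition}\label{pro:dense}
Let $J$ be basic and let $D\le J$ be $p$-dense. Then $D_v=J_v$ for all deep $v$.
\end{proposition}

\begin{proof}
After conjugation we have $J=\pi(H)$, where $H$ is stable and free of rank at least~$2$, or $H=\widehat G$. The preimage of $D$ in $H$ is $p$-dense, so it contains a finitely generated $p$-dense subgroup $E$. As $E$ is spherically transitive, it suffices to find one vertex $v$ with $E_v=H_v$. By Proposition~\ref{pro:stable} we may pass to projections and assume that $E$ is stable.

\smallskip
\noindent\underline{Case 1}: $H$ is free. Then $E$ is free and not cyclic, so $\Gamma(E)$ has a single white vertex by Lemma~\ref{lem:free}. The map $\Gamma(E)\to\Gamma(H)$ is locally injective, hence injective on edges. So $E$ is a free factor of $H$. Being $p$-dense, it equals $H$.

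\smallskip
\noindent\underline{Case 2}: $H=\widehat G$. Each projection of $E$ is $p$-dense in $\widehat G$, and so has the same image as $\widehat G$ in the elementary abelian group $F/F'$. Since $a\notin\ker(\eps-\lambda)$, Lemma~\ref{lem:free}(1) shows that $E$ is not free. Thus some $E_v$ is conjugate to a group $E^*$ listed in Lemma~\ref{lem:tree}. As $a\in E^*$, the normal form theorem shows that the conjugating element lies in $\widehat G$. So $E^*$ is $p$-dense in $\widehat G$, and it suffices to show that one of its projections is $\widehat G$.

For (T1) we have $E^*=\widehat G$, by comparing images in $F/F'$. For (T3) the normal form theorem gives $b\in\widehat G$, whereas the image of $E^*$ in $F/F'$ has trivial $B_j$-component. So (T3) cannot occur.

For (T2) we have $\widehat G=A*\langle c\rangle$ with $c=c_{t,j}$, and we may take $w\in\widehat G$ with $\eps(w)=0$. Suppose that $w$ has $m\geq 1$ letters from $\langle c\rangle$. The first-level projections of $E^*$ are conjugate to $\langle a,c^{w'}\rangle$, where $w'=w|_t\,(w|_j)^{-1}$. Each of the $m$ letters survives, as a letter from $\langle c\rangle$, in at most one of $w|_t$ and $w|_j$. If some letter survives in neither, then $w'$ has fewer than $m$ such letters.

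Otherwise, in forming $w|_t$ the section of each letter is taken at $t$ or at $2t-j$. As $c|_{2t-j}=1$, we get $w|_t\in\langle c\rangle$, and this factor can be omitted from $w'$. Fewer than $m$ letters remain, unless all $m$ survive in $w|_j$. But then $w|_j\in\langle c\rangle$ can be omitted too. By induction on $m$, some projection of $E^*$ equals $\widehat G$.
\end{proof}

\subsection{Normal subgroups}

\begin{lemma}\label{lem:freebranch}
Let $H\le F$ be stable and free of rank at least $2$, and put $J=\pi(H)$. Then $0*(J_0)'\le J'$ and $(J')_{00}=J_{00}$.
\end{lemma}

\begin{proof}
After conjugation, $H$ has a basis $g_i=a^{\alpha_i}b_ia^{\alpha'_i}$ with $b_i\in B_{j_i}$ and $\eps_i=\eps(g_i)\ne0$. The section of $g_i$ at $s_i=j_i-\alpha_i$ is $b_i$, and the other first-level sections lie in $A$. Follow the $p$-cycle of $g_1$ on $X$ forwards or backwards, avoiding the step from $s_1$ to $s_1+\eps_1$. This gives $h_x\in\langle g_1\rangle$ with $0^{h_x}=x$ and $\theta_x=h_x|_0\in A$, where $h_0=1$.

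Define twisted sections $g\Vert_x=\theta_x\,g|_x\,\theta_{x^g}^{-1}$. They obey the same product rule as sections. By Schreier's lemma the elements $g_i\Vert_x$ generate $H_0$. For $x\ne s_i$ they lie in $A$, and so are trivial, as $H_0$ is torsion-free. Hence the elements $\dot g_i=g_i\Vert_{s_i}\in AB_{j_i}A$ form a basis of $H_0$. They have infinite order, so $\eps(\dot g_i)\ne0$. Repeating the construction gives a basis $\ddot g_i$ of $H_{00}$. For $g\in H\cap\ker\eps$, conjugation by $h_x^{-1}$ moves the twisted section $g\Vert_x$ to an ordinary section at~$0$.

All twisted sections of $g_k^p$ equal $\dot g_k$. So $[g_i,g_k^p]$ has the twisted section $[\dot g_i,\dot g_k]$ at one letter and trivial ones elsewhere. Taking normal closures, we obtain the first claim.

For the second, fix $i$ and choose $k\ne i$. Inverting $g_k$ if necessary, assume that $\eps_k\ne-\eps_i$. In the twisted sections of $g_ig_kg_i^{-1}g_k^{-1}$, the letter $\dot g_i^{\pm1}$ occurs at $s_i$ and $s_i-\eps_k$, while $\dot g_k^{\pm1}$ occurs at $s_k$ and $s_k-\eps_i$. Unless $(s_i,\eps_i)=(s_k,\eps_k)$, these two pairs of positions differ. Then $\dot g_i\in(H')_0$, and hence $\ddot g_i\in(H')_{00}$.

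If $(s_i,\eps_i)=(s_k,\eps_k)$, then $\dot g_i=\theta b_i\theta'$ and $\dot g_k=\theta b_k\theta'$ for some $\theta,\theta'\in A$. Here $j_i\ne j_k$, since $\dot g_i\dot g_k^{-1}$ has infinite order. So the previous paragraph applies to $\dot g_i$ and $\dot g_k$, and gives $\ddot g_i\in((H_0)')_0$. The latter group lies in $(H')_{00}$, because we saw that $[\dot g_i,\dot g_k]\in(H')_0$ for all $i,k$.
\end{proof}

\begin{proposition}\label{pro:normal}
Let $J$ be basic. Then $J$ is weakly branch, and for $1\ne N\trianglelefteq J$ the following hold.
\begin{enumerate}
\item[(1)] The number of orbits of $N$ on the levels of $T$ is bounded.
\item[(2)] There are a vertex $v$ and a normal subgroup $K\trianglelefteq J_v$ of index at most $p$ such that $v*\gamma_4(K)\le N$.
\end{enumerate}
If $J$ is in standard form and has a non-constant defining vector, one can take $K=J_v=J$.
\end{proposition}

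\begin{proof}
Suppose first that, for some $k\in\{2,3\}$, the groups $R_n=\gamma_k(J[n])$ satisfy
\begin{equation}\label{equ:R}
 0*R_{n+1}\le R_n\quad\text{and}\quad (R_n)_{00}=J[n+2]\qquad\text{for all } n\ge0.
\end{equation}
Then $1\ne0^n*R_n\le J$, so $J$ is weakly branch. By Lemma~\ref{lem:rist}, we have $0^n*R_n'\le N$ for some $n$. Now $(R_n')_{00}\ge J[n+2]'\ge R_{n+2}$, and so $N[n+4]=J[n+4]$. As $N$ is normal, all its projections on level $n+4$ are spherically transitive. This gives (1). Part (2), with $K=J[n+2]$, follows from
\[
 R_n'\ge[\Stab_{R_n}(00),\,00*R_{n+2}]=00*\gamma_{k+1}(J[n+2]).
\]

By Proposition~\ref{pro:TU} and Lemma~\ref{lem:freebranch}, it remains to treat a group $G$ in standard form with only constant defining vectors. We use the analogue of a subgroup studied for GGS-groups in~\cite{FZ}. Let $b_j\in B_j$ have defining vector $(1,\ldots,1)$, and put $\chi=\eps-\lambda$. Then $\chi(a)=\chi(b_j)=1$. So $\widehat K=\widehat G\cap\ker\chi$ has index $p$ in $\widehat G$ and is torsion-free. It is therefore free, and it is not cyclic.

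Checking on the conjugates $b_j^{a^i}$, we find $\chi(g|_x)=\chi(g)$ for $g\in\widehat G\cap\ker\eps$. Hence $\widehat K_v=\widehat K$ for all $v$. Also $\widehat K\not\le\ker\eps$, so $\widehat K$ is stable. The first part of the proof now applies to $K=\pi(\widehat K)$. Thus $K$ and $G$ are weakly branch, and $N\cap K\ne1$ by Lemma~\ref{lem:rist}. Statements (1) and (2) for $N\cap K\trianglelefteq K$ imply those for $N\trianglelefteq G$.
\end{proof}

\section{Maximal subgroups}\label{sec:max}

\subsection{Closure properties}
Let $\XX$ be the class of groups $H$ with the following two properties.
\begin{enumerate}
\item[(X1)] Every maximal subgroup of $H$ has finite index.
\item[(X2)] On every chief factor, $H$ acts as a finite $p$-group.
\end{enumerate}
A chief factor as in (X2) is nilpotent and generated by a finite conjugacy class. Being characteristically simple, it is finite and elementary abelian. If it is a $p$-group, it is central. Locally nilpotent groups lie in $\XX$, since their maximal subgroups are normal and their chief factors are central~\cite[12.1.5, 12.1.6]{Rob}.

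The next two lemmata adapt arguments of Grigorchuk and Wilson~\cite{GW} to groups that need not be finitely generated.

\begin{lemma}\label{lem:two}
Let $N_1,N_2\trianglelefteq H$ with $N_1\cap N_2=1$ and $H/N_1\in\XX$. Then \textup{(X2)} holds for all chief factors $U/W$ with $U\cap N_2\not\le W$, and \textup{(X1)} holds for all maximal subgroups that do not contain $N_2$.
\end{lemma}

\begin{proof}
The factor $U/W$ is $H$-isomorphic to $(U\cap N_2)/(W\cap N_2)$, and hence to a chief factor of $H/N_1$. Let $M$ be maximal with $N_2\not\le M$. We may assume that $N_1\not\le M$. In the primitive action on the cosets of $M$, the images of $N_1$ and $N_2$ are transitive and commute. So the image of $N_2$ is regular, and therefore a minimal normal subgroup. It is finite by the first part.
\end{proof}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(1)] The class $\XX$ is closed under finite subdirect products.
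\item[(2)] Let $N\trianglelefteq H$ have finite index, with $N\in\XX$. Then $H$ satisfies \textup{(X1)}. If the index is a power of $p$, then $H\in\XX$.
\item[(3)] If $H\le S$ and $H_v\in\XX$ for all $v$ on some level, then $H\in\XX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The chief factors and maximal subgroups not covered by Lemma~\ref{lem:two} come from $H/N_2$. This settles the case of two factors, and induction does the rest.

(2) Let $M$ be maximal with $N\not\le M$, and pick $c\in N\smallsetminus M$. Then $N$ is generated by $M\cap N$ and the finitely many conjugates of $c$ under a transversal for $M\cap N$ in $M$. So $M\cap N$ lies in a maximal subgroup $M_1$ of $N$. The core $C$ of $M_1$ in $H$ has finite index. If $C\not\le M$, then $H=MC$ and $N=(M\cap N)C\le M_1$, which is absurd. So $M$ has finite index.

Now let the index be a power of $p$, and let $U/W$ be a chief factor of $H$. If $U\cap N\le W$, then $N$ centralises it. Otherwise we may assume that $U\le N$. Then $U$ is generated modulo $W$ by finitely many $N$-conjugacy classes. So $N$ has a chief factor $U/W_1$ with $W\le W_1$. The core $C$ in $H$ of its centraliser in $N$ has finite $p$-power index. The normal subgroup $[U,C]W$ of $H$ lies in $W_1$, and therefore equals $W$.

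(3) The group $\Stab_H(1)$ is a subdirect product of the $H_x$ for $x\in X$. Apply (1), (2) and induction on the level.
\end{proof}

The next observation is the device used by Baer and McLain for locally nilpotent groups.

\begin{lemma}\label{lem:local}
Let $M$ be a maximal subgroup of infinite index in a group $H$. There is an element $c\in H\smallsetminus M$ such that every finite subset of $H$ lies in a finitely generated subgroup $L\ni c$ in which $L\cap M$ is $p$-dense.
\end{lemma}

\begin{proof}
As $M$ is not normal, we can choose $c\in H'\smallsetminus M$. Since $H=\langle M,c\rangle$, there is a finitely generated $D\le M$ such that $L=\langle D,c\rangle$ contains the given subset and $c\in L'$. Then $DL'=L$.
\end{proof}

\subsection{Groups that contain a basic group}

\begin{proposition}\label{pro:overbasic}
If $H\le\GG$ contains a basic group $J$, then $H\in\XX$.
\end{proposition}

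\begin{proof}
The group $H$ is weakly branch. If $J\le L\le H$ with $L$ finitely generated, then the deep projections of $L$ are neither finite nor cyclic. So they are basic, by Theorem~\ref{thm:structure}.

\smallskip
\noindent\underline{Step 1}: No maximal subgroup $M$ of $H$ has trivial core.

Otherwise $M$ has infinite index. Take $c$ and $L\geq J$ as in Lemma~\ref{lem:local}, and put $D=L\cap M$. Then $D$ is spherically transitive. By Proposition~\ref{pro:dense}, there is an $n$ with $D_v=L_v$ for all $v$ on level $n$. Hence, on each subtree rooted at level $n$, the element $c$ agrees with some element of $M$. The elements of $H$ with this property form a subgroup containing $M$ and $c$, which must be $H$. Thus $M_v=H_v$ for $v$ on level $n$. This contradicts Theorem~\ref{thm:Fra}.

\smallskip
\noindent\underline{Step 2}: If $1\ne W\trianglelefteq H$, then $H/W\in\XX$.

By Lemma~\ref{lem:rist} we have $W\cap J\ne1$. By Proposition~\ref{pro:normal}, there is a bound $d$ for the number of its orbits on any level. Let $J\le L\le H$ with $L$ finitely generated, and put $N=W\cap L$. We claim that $L/N$ has a nilpotent normal subgroup whose index is a power of $p$ and at most $(pd)!$.

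For deep $w$, the set $\{g\mid w*g\in N\}$ is a non-trivial normal subgroup of the basic group $L_w$. So Proposition~\ref{pro:normal} gives a vertex $v$ and $K\trianglelefteq L_v$ of index at most $p$ with $v*\gamma_4(K)\le N$. Put
\[
 Y=\{g\in\Stab_L(v)\mid g|_v\in K\}.
\]
Then $\lvert L:YN\rvert\le pd$, so the core $P$ of $YN$ in $L$ has index at most $(pd)!$.

Let $\Pi_i\le S$ be the direct product of the $L$-conjugates of $v*\gamma_i(K)$. Then $\Pi_4\le N$, and $L\cap\Pi_1$ is a normal subgroup of finite $p$-power index in $L$ that lies in $Y$. Thus $L/N$ is polycyclic, and $\lvert L:P\rvert$ is a power of $p$. The $L$-module $\Pi_i/\Pi_{i+1}$ is centralised by $L\cap\Pi_1$ and generated by $Y$-fixed elements. So $P$ acts trivially on its $N$-coinvariants.

Each chief factor $V$ of $L/N$ is $L$-isomorphic to a chief factor of $L/(L\cap\Pi_1)$, or to a subquotient of some $\Pi_i/\Pi_{i+1}$. In particular $L$ acts on $V$ as a finite $p$-group. If $V$ is a $p$-group, it is central. If not, it is a subquotient of $(\Pi_i/\Pi_{i+1})\otimes\Z[1/p]$ on which $N$ acts trivially. Taking coinvariants under a finite $p$-group is exact on $\Z[1/p]$-modules, so $P$ centralises $V$. Hence all finite quotients of $P/N$ are nilpotent. By Hirsch's theorem~\cite[5.4.18]{Rob}, the polycyclic group $P/N$ is nilpotent. This proves the claim.

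Write $H/W$ as the union of a chain of such groups $LW/W$. Each has a finite non-empty set of subgroups as in the claim, and intersection makes these sets into an inverse system. By K\"onig's lemma, $H/W$ has a locally nilpotent normal subgroup of finite $p$-power index. So $H/W\in\XX$, by Lemma~\ref{lem:closure}.

\smallskip
Steps 1 and 2 give (X1), and they give (X2) except for minimal normal subgroups of $H$. Such a subgroup meets some $\Stab_H(n)$ trivially, and so is centralised by it.
\end{proof}

Below, a $p$-group is a group in which every element has $p$-power order.

\begin{corollary}\label{cor:fg}
Let $H\le\GG$.
\begin{enumerate}
\item[(1)] If $H$ is finitely generated, then $H\in\XX$.
\item[(2)] A chief factor of $H$ that is a $p$-group is central.
\item[(3)] If $M$ is maximal in $H$, with core $C$, and $H/C$ is a $p$-group, then $M$ has finite index.
\end{enumerate}
\end{corollary}

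\begin{proof}
(1) Combine Theorem~\ref{thm:structure}, Proposition~\ref{pro:overbasic} and Lemma~\ref{lem:closure}(3).

(2) Suppose that the $p$-group $U/W$ is a non-central chief factor, and pick $c\in U\smallsetminus W$. Then $U=[\langle c\rangle^H,H]W$. So there is a finitely generated $L\ni c$ with $c\in[\langle c\rangle^L,L](W\cap L)$. Put $U_1=\langle c\rangle^L(W\cap L)$. Let $W_1\trianglelefteq L$ be maximal subject to $W\cap L\le W_1\le U_1$ and $c\notin W_1$. Then $U_1/W_1$ is a chief factor of $L$ and a $p$-group, so it is central by~(1). This gives $c\in W_1$, a contradiction.

(3) Otherwise Lemma~\ref{lem:local} gives a finitely generated $L$ in which $L\cap M$ is proper and $p$-dense. A maximal subgroup of $L$ containing $L\cap M$ has finite index, by~(1). It contains $L\cap C$, so it is normal of index $p$. This contradicts $p$-density.
\end{proof}

\subsection{Arbitrary subgroups}

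\begin{proposition}\label{pro:odometer}
If $H\le\GG$ contains an element $\tau$ with $\langle\tau\rangle$ spherically transitive, then $H\in\XX$.
\end{proposition}

\begin{proof}
If some $H_v$ contains a basic group, we apply Proposition~\ref{pro:overbasic} and Lemma~\ref{lem:closure}(3). So we may assume that the deep projections of every finitely generated subgroup containing $\tau$ are cyclic. In particular, every finitely generated subgroup of $H$ has an abelian normal subgroup of finite $p$-power index. We first show:
\begin{equation}\label{equ:commute}
 \parbox{0.8\textwidth}{for each $c\in H$ there is an $m$ such that every $h\in\Stab_H(m)$ commutes with $c^{p^k}$ for all large $k$.}
\end{equation}
Choose $m$ such that each $\langle c\rangle_u$, for $u$ on level $m$, is finite or spherically transitive. Given $h$, choose $n\ge m$ such that $L=\langle\tau,c,h\rangle$ has cyclic projections on level~$n$. For large $k$, the element $d=c^{p^k}$ fixes level $n$, and $d|_u=1$ whenever $\langle c\rangle_u$ is finite.

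Let $w$ on level $n$ lie below $u$ on level $m$. If $\langle c\rangle_u$ is finite, then $d$ and $hdh^{-1}$ have trivial section at $w$. Otherwise some $g=hc^i$ fixes $w$. Then $hdh^{-1}=gdg^{-1}$ has section $d|_w$ at $w$, because $L_w$ is abelian. This proves \eqref{equ:commute}.

Let $U/W$ be a chief factor of $H$. It is abelian, as $H$ is locally soluble~\cite[12.5.1]{Rob}. By Corollary~\ref{cor:fg}(2) we may assume that it is not a $p$-group, so that it has no elements of order $p$. For $c\in U\smallsetminus W$, property \eqref{equ:commute} shows that some $\Stab_H(m)$ centralises $cW$. Being normal, this subgroup centralises $U/W$. Thus (X2) holds.

Suppose that $M$ is a maximal subgroup of infinite index, and let $\Omega$ be its coset space. Take $L$ as in Lemma~\ref{lem:local}. A $p$-dense subgroup of a finitely generated abelian group has finite index, so $L\cap M$ has finite index in $L$. The same argument applies to the conjugates of $M$. Hence every element of $H$ has only finite cycles on $\Omega$.

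As $L\cap M$ is proper and $p$-dense, $L$ does not act on its cosets as a $p$-group. So some $c\in H$ has a cycle on $\Omega$ whose length is not a power of $p$. On each cycle of $c$, the permutation $c^{p^{k!}}$ is independent of $k$ for large $k$. The limit is a non-trivial permutation of $\Omega$. By \eqref{equ:commute} it commutes with the image $E$ of some $\Stab_H(m)$.

The centraliser of $E$ in $\mathrm{Sym}(\Omega)$ is thus non-trivial and normalised by a primitive group, so it is transitive. The non-trivial normal subgroup $E$ is transitive too. Hence $E$ is regular, and so it is a minimal normal subgroup of the image of $H$. By (X2) it is finite, a contradiction.
\end{proof}

\begin{theorem}\label{thm:all}
Every subgroup $H$ of $\GG$ lies in $\XX$.
\end{theorem}

\begin{proof}
Let $c\in H$. We construct $N_1,N_2\trianglelefteq H$ as in Lemma~\ref{lem:two} such that $N_2$ contains some power $c^{p^k}$. Choose $m$ such that each $\langle c\rangle_u$, for $u$ on level $m$, is finite or spherically transitive. Let $\mathcal{U}$ be the set of those $u$ on level $m$ for which $H_u$ has a spherically transitive cyclic subgroup. This set is $H$-invariant.

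Replacing the sections at the other vertices of level $m$ by $1$ defines a homomorphism $\rho\colon H\to S$. The projections of $\rho(H)$ on level $m$ are trivial or of the form $H_u$ with $u\in\mathcal{U}$. So $\rho(H)\in\XX$, by Proposition~\ref{pro:odometer} and Lemma~\ref{lem:closure}(3). Put $N_1=\ker\rho$. Let $N_2$ consist of the elements of $\Stab_H(m)$ whose sections at the level-$m$ vertices outside $\mathcal{U}$ are trivial. Then $N_1\cap N_2=1$, and $c^{p^k}\in N_2$ for large $k$.

Let $U/W$ be a chief factor. If it is a $p$-group, it is central by Corollary~\ref{cor:fg}. Otherwise choose $c\in U$ with no power $c^{p^k}$ in $W$. Then $U\cap N_2\not\le W$, and Lemma~\ref{lem:two} gives (X2).

Let $M$ be a maximal subgroup, with core $C$. If $H/C$ is a $p$-group, then $M$ has finite index by Corollary~\ref{cor:fg}. Otherwise choose $c\in H$ with no power $c^{p^k}$ in $C$. Then $N_2\not\le M$, and Lemma~\ref{lem:two} gives (X1).
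\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is in standard form. Part (2) and the first assertion of (1) follow from Theorem~\ref{thm:all}. A group commensurable with $H$ has a normal subgroup of finite index that embeds in $\GG$, so Lemma~\ref{lem:closure}(2) gives the second assertion.

For (3) it now suffices to see that all finite quotients of $H$ are $p$-groups. This is clear if $H$ is torsion, as $H\le S$. Suppose that $H=G$ has a non-constant defining vector. By Proposition~\ref{pro:normal}, each non-trivial normal subgroup contains $v*\gamma_4(G)$ for all $v$ on some level. Since $G$ is generated by finitely many elements of order $p$, the group $G/\gamma_4(G)$ is a finite $p$-group. Hence so is every proper quotient of $G$.
\end{proof}

\section{A change of sign}\label{sec:sign}

In Step~4 of the proof of Lemma~\ref{lem:tree}, a shifting step replaces $b$ by $b^{-1}$, and this ultimately prevents the exceptional subgroups from being dense. The recursion $b|_0=b^{-1}$ cancels the inversion. The subgroup that results plays the role of the dense subgroups found in~\cite{FG} for $p=2$.

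\begin{proof}[Proof of Proposition~\ref{pro:sign}]
Put $G=\langle A,B^-\rangle$ and $\widehat G=A*B^-$. As before, elements of $\widehat G$ have sections in $\widehat G$, and $\widehat G_v=\widehat G$ for all $v$. For $i\ne0$ let $c_i\in B^-$ have the $i$th unit vector as its defining vector.

In $G$ we have $[c_i^{\,a^{-i}},c_i]=0*[a,c_i^{-1}]$, because $i\ne-i$. Hence $0*G'\le G'$, and $G$ is branch. The section of $[a,c_1]$ at $2$ is $a^{-1}$, and the section of $[a,c_i]$ at $0$ lies in $Ac_i^{-1}$. So $(G')_0=G$, and \eqref{equ:R} holds with $k=2$. As in the proof of Theorem~\ref{thm:main}, all proper quotients of $G$ are finite $p$-groups. In particular, every maximal subgroup of finite index contains $G'$.

Let $b\in B^-$ have defining vector $(1,2,\ldots,p-1)$, and put
\[
 P=\langle c_i^{\,a^{-i}}\mid i\ne0\rangle,\qquad D=\langle a,P^b\rangle\le\widehat G .
\]
The normal form of each non-trivial element of $P$ begins and ends with a letter from $A$. So alternating products of non-trivial elements of $A$ and $P^b$ involve no cancellation, and $b\notin D$.

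The non-trivial first-level sections of $c_i^{\,a^{-i}b}$ are $a^{b^{-1}}$ at $0$ and $(c_i^{-1})^{a^{-i}}$ at $-i$. Hence $D_x=\langle a^{b^{-1}},P\rangle=D^{b^{-1}}$ for all $x\in X$. So every projection of $D$ is conjugate to $D$ in $\widehat G$, and is a proper subgroup.

Suppose that $D$ maps onto $G$. Then $\widehat G$ is generated by $D$ and finitely many elements $k_1,\ldots,k_s$ of the kernel of $\widehat G\to G$. If an element has $m$ letters from $B^-$, its first-level sections have at most $(m+1)/2$ such letters. So the deep sections of each $k_i$ lie in $AB^-A$. They also lie in the kernel, and are therefore trivial. It follows that $D_v=\widehat G_v=\widehat G$ for deep $v$, a contradiction.

Thus the image of $D$ lies in a maximal subgroup $M$ of the finitely generated group $G$. As $D\widehat G'=\widehat G$, the subgroup $M$ does not contain $G'$. Hence it has infinite index.
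\end{proof}

\end{document}
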